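\documentclass{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb P}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\et}{\text{\'et}}

\begin{document}

\title{Torsion higher Chow cycles via a torsion zero-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Alexandrou and Zhou: for all $p\geq1$ and $n\geq2$, there is a smooth complex projective variety $X$ of dimension $p+4$ with infinitely many $n$-torsion classes in $\CH^{p+3}(X,p)$ that are linearly independent modulo $n$. The classes are Bocksteins of explicit cup products. We detect them by evaluation at four points, whose signed sum is an $n$-torsion zero-cycle. The proof uses neither refined unramified cohomology nor morphic cohomology.
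\end{abstract}

\maketitle

\section{Introduction}

The Chow groups of a smooth complex projective variety need not be finite modulo a prime $\ell$. The first examples are due to Schoen \cite{schoen-modn}, and Totaro \cite{totaro} proved that $\CH^2(Y)/\ell$ is infinite for every $\ell$ when $Y$ is a very general principally polarized abelian threefold. Multiplying such a threefold by a suitable surface, Schreieder \cite{schreieder} for $\ell=2$ and Alexandrou \cite{alexandrou} for all $\ell$ found infinitely many $\ell$-torsion cycles that are independent modulo $\ell$.

Alexandrou and Zhou \cite[Theorem 1.1]{AZ} established the analogue for Bloch's higher Chow groups. The purpose of this note is to give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $p\geq1$ and $n\geq2$. There is a smooth complex projective variety $X$ of dimension $p+4$ such that
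\[
\CH^{p+3}(X,p)[n]\big/n\CH^{p+3}(X,p)[n^2]
\]
contains a free $\Z/n$-module of infinite rank. In particular, this group has infinitely many elements of order $n$.
\end{theorem}

As in \cite[Corollary 1.2]{AZ}, where the bounds are also shown to be optimal, higher-dimensional examples follow.

\begin{corollary}\label{cor:main}
Let $p\geq1$, $n\geq2$ and $d\geq p+4$. There is a smooth complex projective $d$-fold $X$ such that $\CH^{c}(X,p)[n]/n\CH^{c}(X,p)[n^2]$ contains a free $\Z/n$-module of infinite rank whenever $p+3\leq c\leq d-1$.
\end{corollary}

We deduce Theorem \ref{thm:main} from Totaro's theorem and the following result. Here $K$ is the field of complex Puiseux series, which is abstractly isomorphic to $\C$.

\begin{theorem}\label{thm:product}
Let $p\geq1$ and $n\geq2$. There are a smooth projective $K$-variety $W$ of dimension $p+1$ and a class $\gamma\in\CH^{p+1}(W,p)[n]$ with the following property. For every smooth complex variety $Y$ and every $c\geq 0$, the kernel of
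\[
\CH^c(Y)\longrightarrow\CH^{c+p+1}(W\times_KY_K,p)/n,\qquad z\longmapsto\gamma\times z,
\]
is contained in $n\CH^c(Y)+\CH^c(Y)[n]$.
\end{theorem}

The proof in \cite{AZ} expresses kernels of cycle maps through refined unramified cohomology, by means of the Beilinson--Lichtenbaum conjecture. It then defines an action of higher Chow groups on that cohomology and removes an obstruction along a degeneration of quotients of complete intersections. Rigidity and morphic cohomology complete the argument. Our proof needs none of these steps. We take for $\gamma$ the Bockstein of a class $b$ with coefficients in $\Z/n$. If $\gamma\times z$ is divisible by $n$, then $b\times z$ lifts to coefficients in $\Z/n^2$. The value of the lift on an $n$-torsion zero-cycle is killed by $n$. For a well-chosen zero-cycle, taking residues turns this into the congruence $nz\equiv0$ modulo $n^2$. Theorem \ref{thm:product} holds only up to torsion in $\CH^c(Y)$, so it does not recover the auxiliary injectivity theorems of \cite{AZ}, but it suffices for Theorem \ref{thm:main}.

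Several ingredients come from earlier work. As in \cite{AZ}, the variety $X$ is the product of a surface, $p-1$ elliptic curves and Totaro's threefold, and the surface has a cyclic \'etale cover that splits on the components of a degeneration. Specializing an isogeny to the Kummer cover of $\mathbb G_m$ and taking residues is Gabber's method \cite{gabber}; see also \cite{CT}, and \cite{schoen-products} for exterior products with elliptic curves. Our surface is of the kind studied by Bloch, Kas and Lieberman \cite{BKL}, and the averaging argument showing that our zero-cycle is torsion goes back to them. For $n=2$ the surface is bielliptic, and Gazaki \cite{gazaki} has used Brauer classes to detect torsion zero-cycles on such surfaces over local fields. What we add is the use of such a zero-cycle to prove that the Bocksteins $\gamma\times z$ are not divisible. In another direction, Hu \cite{hu} obtains from Massey products infinitely many $2$-torsion classes, independent modulo $2$, in $\CH^5(X,1)$ for an eightfold $X$.

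We recall standard facts in \S\ref{sec:prelim} and the pairing with zero-cycles in \S\ref{sec:pairings}. The non-divisibility criterion is proved in \S\ref{sec:inj}, and its hypotheses are verified for an explicit variety in \S\ref{sec:construction}. The results stated above are deduced in \S\ref{sec:main}.

\subsection{Notation}
For an abelian group $A$ we write $A[m]$ and $A/m$ for the kernel and cokernel of multiplication by $m$. All fields contain $\C$. We fix $p\geq1$ and $n\geq2$, and put
\[
F:=\C((u_p))\cdots((u_1))((u_0)),\qquad
K:=\bigcup_{N\geq1}\C((t^{1/N}))\ \subset\ L:=\bigcup_{N\geq1}F((t^{1/N})).
\]
The field $K$ is algebraically closed by Puiseux's theorem. Base change of classes is omitted from the notation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Motivic cohomology}
For a smooth variety $V$, let $H^i_M(V,A(j))$ denote motivic cohomology with coefficients in $A=\Z$ or $\Z/m$, so that $\CH^c(V,p)=H^{2c-p}_M(V,\Z(c))$. We use its standard functoriality and products; see \cite{MVW}. By \cite[Lecture 4]{MVW},
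\[
H^1_M(V,\Z(1))=\mathcal O(V)^{\ast},\qquad H^1_M(V,\Z/m(1))=H^1_{\et}(V,\mu_m).
\]
We write $\{v\}$ for the class of a unit $v$, and $\{v_0,\dots,v_p\}:=\{v_0\}\cdots\{v_p\}$. Modulo $m$, the class $\{v\}$ is that of the torsor of $m$-th roots of $v$.

The sequence $0\to\Z\to\Z\to\Z/n\to0$ defines the Bockstein map
\[
\delta\colon H^i_M(V,\Z/n(j))\longrightarrow H^{i+1}_M(V,\Z(j))[n],
\]
and $\delta(a\cdot z)=\delta(a)\cdot z$ for every integral class $z$. The connecting map of
\begin{equation}\label{eq:coefficients}
0\longrightarrow\Z/n\overset{\iota}{\longrightarrow}\Z/n^2\overset{r}{\longrightarrow}\Z/n\longrightarrow0
\end{equation}
is the reduction of $\delta$ modulo $n$. Here $\iota(1)=n$ and $r(1)=1$, so $\iota\circ r$ is multiplication by $n$.

\subsection{Residues}
We need two further standard facts. First, if a field $k'$ is a filtered colimit of smooth algebras $B$ over a subfield, or of subfields $B$, then the motivic cohomology of $Y_{k'}$ is the colimit of that of the $Y_B$; cf.\ \cite[Lemma 3.9]{MVW}. Second, let $D\subset V$ be a smooth divisor with equation $s=0$. The residue map in the Gysin sequence of $(V,D)$ \cite[Theorem 15.15]{MVW} sends $\{s\}\cdot a$ to $\pm a|_D$, for every class $a$ on $V$.

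\begin{lemma}\label{lem:residue}
Let $Y$ be a smooth complex variety and let $m\geq2$. The map
\[
\CH^c(Y)/m\longrightarrow H_M^{2c+p+1}(Y_L,\Z/m(c+p+1)),\qquad z\longmapsto\{u_0,\dots,u_p\}\cdot z,
\]
is injective.
\end{lemma}

\begin{proof}
Let $k$ be a field and let $a\in H^i_M(Y_k,\Z/m(j))$. We claim that
\begin{equation}\label{eq:laurent}
\{s\}\cdot a=0\ \text{ on }Y_{k((s))}\quad\Longrightarrow\quad a=0.
\end{equation}
By N\'eron desingularization (see \cite[Tag 07GC]{stacks}), $k[[s]]$ is a filtered colimit of smooth $k[s]$-algebras $B$. Hence $\{s\}\cdot a$ vanishes on $Y_{B[1/s]}$ for one such $B$. Taking the residue along $s=0$ shows that $a$ vanishes on $Y_{B/s}$. Pulling back along $B/s\to k[[s]]/s=k$ gives $a=0$.

Now let $z\in\CH^c(Y)/m\subset H^{2c}_M(Y,\Z/m(c))$ be non-zero. Applying \eqref{eq:laurent} with $s=u_p,\dots,u_0$ in turn, we see that $\{u_0,\dots,u_p\}\cdot z$ is non-zero on $Y_F$. By \eqref{eq:laurent} with $s=t^{1/N}$, it remains non-zero over each field $F((t^{1/N}))$, and hence over $L$.
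\end{proof}

\subsection{Cycles of codimension two}
The following two theorems are also inputs of \cite{AZ}. We use them only in \S\ref{sec:main}.

\begin{theorem}\label{thm:input}
Let $Y$ be a very general principally polarized complex abelian threefold. For every prime $\ell$:
\begin{enumerate}
\item the group $\CH^2(Y)/\ell$ is infinite \textup{(Totaro \cite[Theorem 3.1]{totaro})};
\item the group $\CH^2(Y)[\ell]$ is finite \textup{(Merkurjev--Suslin \cite[\S18]{MS})}.
\end{enumerate}
\end{theorem}

\section{Pairings}\label{sec:pairings}

Let $W$ be a smooth projective $K$-variety and let $Y$ be a smooth complex variety. Zero-cycles on $W_L$ act as correspondences, which gives a bilinear pairing
\begin{gather*}
\CH_0(W_L)\times H^i_M(W\times_KY_K,A(j))\longrightarrow H^i_M(Y_L,A(j)),\\
\langle\xi,w\rangle:=\pr_{2\ast}(\pr_1^{\ast}\xi\cdot w).
\end{gather*}
It commutes with homomorphisms of the coefficient group $A$. By the projection formula, $\langle[R],w\rangle=(R\times\id_Y)^{\ast}w$ for a point $R\in W(L)$. For classes $b$ on $W$ and $z$ on $Y$, the same formula gives
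\begin{equation}\label{eq:projection}
\langle\xi,b\times z\rangle=\langle\xi,b\rangle\cdot z,
\end{equation}
where $\langle\xi,b\rangle$ is the pairing for $Y=\Spec\C$.

\section{An injectivity result}\label{sec:inj}

\begin{theorem}\label{thm:criterion}
Let $W$ be a smooth projective $K$-variety and let $b\in H_M^{p+1}(W,\Z/n(p+1))$. Assume that some $\xi\in\CH_0(W_L)$ satisfies
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} $\langle\xi,b\rangle=\{u_0,\dots,u_p\}$ in $H^{p+1}_M(L,\Z/n(p+1))$;
\item\label{P2} $n\xi=0$.
\end{enumerate}
Put $\gamma:=\delta(b)\in\CH^{p+1}(W,p)[n]$. Let $Y$ be a smooth complex variety and let $z\in\CH^c(Y)$. If $\gamma\times z$ is divisible by $n$ in $\CH^{c+p+1}(W\times_KY_K,p)$, then $z\in n\CH^c(Y)+\CH^c(Y)[n]$.
\end{theorem}

\begin{proof}
The class $\delta(b\times z)=\gamma\times z$ vanishes modulo $n$. By the long exact sequence of \eqref{eq:coefficients}, we have $b\times z=r(w)$ for a class $w$ with coefficients in $\Z/n^2$. Thus $nw=\iota(b\times z)$. Using \ref{P2}, \eqref{eq:projection} and \ref{P1}, we find
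\[
0=\langle n\xi,w\rangle=\langle\xi,nw\rangle=\iota\langle\xi,b\times z\rangle=\{u_0,\dots,u_p\}\cdot nz
\]
in the motivic cohomology of $Y_L$ with coefficients in $\Z/n^2$. Lemma \ref{lem:residue} with $m=n^2$ gives $nz=n^2z'$ for some $z'\in\CH^c(Y)$. Hence $z-nz'\in\CH^c(Y)[n]$.
\end{proof}

\section{Construction}\label{sec:construction}

We build $W$ from two curves over $K$.

\subsection{A cyclic cover of the line}
Let $C$ be the smooth projective model of
\[
y^n=(1-tx)(1-t/x).
\]
The right-hand side has simple poles at $0$ and $\infty$. Hence $x\colon C\to\CP^1$ is a connected cyclic cover of degree $n$, totally ramified over these two points. In particular, $\Div(x)$ is $n$ times a divisor. Let $g$ generate the Galois group of the cover.

For $v\in F^{\ast}$, the element $(1-tv)(1-t/v)\in1+tF[[t]]$ has an $n$-th root in $F[[t]]$. This gives a point $P(v)\in C(L)$ with $x(P(v))=v$. The fibre of $x$ over $v$ is the divisor $\sum_{i=0}^{n-1}[g^iP(v)]$.

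\subsection{A Tate curve}
Let $E$ be the Tate elliptic curve over $K$ with parameter $t^{n^2}$. Tate's uniformization theorem \cite[Theorem 1]{tate}, applied to the finite extensions of $F((t))$, gives a $\operatorname{Gal}(\bar L/L)$-equivariant isomorphism of groups
\[
\bar L^{\ast}/t^{n^2\Z}\overset{\sim}{\longrightarrow}E(\bar L),\qquad v\longmapsto Q(v).
\]
The points $\sigma:=Q(t)$ and $\tau:=n\sigma$ have orders $n^2$ and $n$. Like all torsion points, they are defined over $K$. Multiplication by $n$ induces an isogeny
\[
E/\langle\sigma\rangle\longrightarrow E':=E/\langle\tau\rangle,
\]
which on $\bar L$-points is the map $\bar L^{\ast}/t^{\Z}\to\bar L^{\ast}/t^{n\Z}$, $w\mapsto w^n$. Its kernel is $\mu_n$, so it defines a class $e\in H^1_{\et}(E',\mu_n)$. For $v\in L^{\ast}$, its fibre over the image of $Q(v)$ is the torsor of $n$-th roots of $v$. Therefore
\begin{equation}\label{eq:kummer}
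\text{the value of $e$ at the image of $Q(v)$ in $E'(L)$ is }\{v\}.
\end{equation}

\subsection{The quotient}
Let $\theta$ be the translation of $E^p$ by $(\tau,0,\dots,0)$. The automorphism $g\times\theta$ generates a free action of $\Z/n$ on $C\times E^p$. Let
\[
\pi\colon C\times E^p\longrightarrow W
\]
be the quotient map. It is \'etale, and $W$ is smooth and projective of dimension $p+1$.

\begin{proposition}\label{prop:construction}
There are $b\in H_M^{p+1}(W,\Z/n(p+1))$ and $\xi\in\CH_0(W_L)$ that satisfy \ref{P1} and \ref{P2}.
\end{proposition}

\begin{proof}
The function $x$ is invariant, so it descends to $W$. As $\pi$ is \'etale and surjective, its divisor on $W$ is again $n$ times a divisor. It therefore defines a class $b_0\in H^1_{\et}(W,\mu_n)$, which restricts to $\{x\}$ where $x$ is a unit. For $1\leq i\leq p$, the $i$-th projection $C\times E^p\to E\to E'$ factors through $W$. Let $b_i\in H^1_{\et}(W,\mu_n)$ be the pullback of $e$ along the resulting map. We view the $b_i$ in $H^1_M(W,\Z/n(1))$ and set
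\[
b:=b_0\cdot b_1\cdots b_p.
\]
By \eqref{eq:kummer}, for all $v_0,\dots,v_p\in F^{\ast}$,
\begin{equation}\label{eq:value}
\big\langle[\pi(P(v_0),Q(v_1),\dots,Q(v_p))],\,b\big\rangle=\{v_0,\dots,v_p\}.
\end{equation}
Define $\xi:=\pi_{\ast}(\alpha\times\beta)$, where
\begin{align*}
\alpha&:=[P(u_0)]-[P(1)]\in\CH_0(C_L),\\
\beta&:=\big([Q(u_1)]-[Q(1)]\big)\times[Q(u_2)]\times\cdots\times[Q(u_p)]\in\CH_0(E^p_L).
\end{align*}
Thus $\xi$ is a signed sum of four points of the form in \eqref{eq:value}. Three of them have $v_0=1$ or $v_1=1$ and contribute zero. The fourth contributes $\{u_0,\dots,u_p\}$. This proves \ref{P1}.

Translations act trivially on divisor classes of degree zero on an elliptic curve, so $\theta_{\ast}\beta=\beta$. Since $\pi\circ(g\times\theta)=\pi$, it follows that $\xi=\pi_{\ast}(g^i_{\ast}\alpha\times\beta)$ for every $i$. On the other hand,
\[
\sum_{i=0}^{n-1}g^i_{\ast}\alpha=\Div\Big(\frac{x-u_0}{x-1}\Big)=0\quad\text{in }\CH_0(C_L).
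\]
Summing over $i$ gives $n\xi=0$, which is \ref{P2}.
\end{proof}

\section{Main results}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Apply Theorem \ref{thm:criterion} to the variety $W$ and the classes $b$ and $\xi$ of Proposition \ref{prop:construction}.
\end{proof}

\begin{lemma}\label{lem:independent}
Let $Y$ be as in Theorem \ref{thm:input}, and put $A:=\CH^2(Y)$ and $B:=A/A_{\tors}$. There are $z_1,z_2,\ldots\in A$ whose images in $B/n$ are linearly independent over $\Z/n$.
\end{lemma}

\begin{proof}
Let $\ell$ be a prime. Every finite subgroup $T\subset A$ satisfies $|T/\ell|=|T[\ell]|\leq|A[\ell]|<\infty$. Hence $A_{\tors}/\ell$ is finite. Since $A/\ell$ is infinite, so is $B/\ell$. By the Chinese remainder theorem, we can choose $z_1,z_2,\ldots\in A$ that are linearly independent in $B/\ell$ for every prime $\ell\mid n$.

Suppose that $\sum a_iz_i\in mB$, where $m\mid n$ and $m>1$. For a prime $\ell\mid m$, all $a_i$ are divisible by $\ell$. As $B$ is torsion-free, $\sum(a_i/\ell)z_i\in(m/\ell)B$. By induction on $m$, all $a_i$ are divisible by $m$. The case $m=n$ is the assertion.
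\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $W$ and $\gamma$ from Theorem \ref{thm:product}, and $Y$ and the $z_i$ from Lemma \ref{lem:independent}. Then $X:=W\times_KY_K$ is a smooth projective $K$-variety of dimension $p+4$, and the classes $\gamma\times z_i$ lie in $\CH^{p+3}(X,p)[n]$.

Suppose that $\sum a_i(\gamma\times z_i)$ is divisible by $n$. By Theorem \ref{thm:product}, the cycle $\sum a_iz_i$ lies in $nA+A[n]$, so it vanishes in $B/n$. By Lemma \ref{lem:independent}, $n$ divides every $a_i$. Hence the classes $\gamma\times z_i$ freely generate a $\Z/n$-submodule of $\CH^{p+3}(X,p)[n]/n\CH^{p+3}(X,p)[n^2]$.

Finally, $K$ is algebraically closed of characteristic zero and has the cardinality of $\C$, so there is an isomorphism of fields $K\simeq\C$. It turns $X$ into a smooth complex projective variety with the same higher Chow groups.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
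Let $X'$ be given by Theorem \ref{thm:main} and put $X:=X'\times\CP^{d-p-4}$. By the projective bundle formula \cite[Theorem 7.1]{bloch}, the group $\CH^{p+3}(X',p)$ is a direct summand of $\CH^c(X,p)$ for $p+3\leq c\leq d-1$.
\end{proof}

\end{document}
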